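\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}[thm]
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title{Sharp asymptotics for weakly union-free $r$-uniform hypergraphs\\ for all $r\equiv 2 \pmod 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w^{(r)}(n)$ be the largest size of a family of $r$-subsets of an $n$-set in which no four distinct members satisfy $A\cup B=C\cup D$. In 1986, working on a problem of Bollob\'as and Erd\H{o}s, Frankl and F\"uredi showed that $w^{(r)}(n)$ has order $n^{\lceil 4r/3\rceil/2}$. The exponent is fractional exactly when $r\equiv 2\pmod 3$. Among these uniformities the leading constant was known only for $r=2$, where $w^{(2)}(n)$ is the Tur\'an number of the $4$-cycle. We determine it for all of them: for every $m\ge 0$,
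$$w^{(3m+2)}(n)=\left(\frac{\sqrt{(2m+1)!}}{(3m+2)!}+o(1)\right)n^{2m+3/2}.$$
The same formula holds for the largest Sidon set of $0$--$1$ vectors of length $n$ and weight $3m+2$.
\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph is \emph{weakly union-free} if it has no four distinct edges $A,B,C,D$ with $A\cup B=C\cup D$. It is \emph{union-free} if $A\cup B=C\cup D$ implies $\{A,B\}=\{C,D\}$ for all edges $A,B,C,D$, distinct or not. Write $w^{(r)}(n)$ and $u^{(r)}(n)$, respectively, for the largest number of edges in such a hypergraph on $n$ vertices. The union-free question was raised by Bollob\'as and Erd\H{o}s in 1977 (see~\cite{E77}), and both versions were taken up by Frankl and F\"uredi~\cite{FF84,FF86}.

\begin{prob}\label{prob:main}
For fixed $r$, determine $u^{(r)}(n)$ and $w^{(r)}(n)$ asymptotically.
\end{prob}

We solve the problem for $w^{(r)}(n)$ whenever $r\equiv 2\pmod 3$. Our answer also covers a less restrictive condition. Call a hypergraph \emph{Sidon} if, for all edges $A,B,C,D$, the equation $1_A+1_B=1_C+1_D$ between their indicator vectors in $\mathbb{Z}^n$ implies $\{A,B\}=\{C,D\}$. Let $b^{(r)}(n)$ be the corresponding maximum. A nontrivial solution of this equation consists of four distinct edges with $A\cup B=C\cup D$, so $u^{(r)}(n)\le w^{(r)}(n)\le b^{(r)}(n)$.

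\begin{thm}\label{thm:main}
Let $m\ge 0$ be an integer and let $r=3m+2$. Then
$$\lim_{n\to\infty}\frac{w^{(r)}(n)}{n^{2m+3/2}}=\lim_{n\to\infty}\frac{b^{(r)}(n)}{n^{2m+3/2}}=\frac{\sqrt{(2m+1)!}}{r!}.$$
\end{thm}

For instance, $w^{(5)}(n)=\big(\sqrt6/120+o(1)\big)n^{7/2}$.

The case $m=0$ is classical. A graph is weakly union-free precisely when it has no $4$-cycle, and in 1966 Erd\H{o}s, R\'enyi and S\'os~\cite{ERS66} and Brown~\cite{B66} proved that $w^{(2)}(n)=(1/2+o(1))n^{3/2}$. For $m\ge1$, the best earlier result that we know of is the following theorem, which gives neither the constant nor the existence of the limit.

\begin{thm}[Frankl and F\"uredi~\cite{FF86}]\label{thm:FF}
For every fixed $r\ge2$, both $u^{(r)}(n)$ and $w^{(r)}(n)$ are $\Theta\big(n^{\lceil 4r/3\rceil/2}\big)$.
\end{thm}

Thus Theorem~\ref{thm:main} covers every uniformity for which the exponent is not an integer.

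\subsection{Other Uniformities}

In 1984, Frankl and F\"uredi~\cite{FF84} showed that $u^{(3)}(n)\sim n^2/6$ and $w^{(3)}(n)\sim n^2/3$, and in 1986 they showed that $u^{(4)}(n)\sim n^3/24$~\cite{FF86}. One may also ask that all unions of at most $t$ edges be distinct. Liu, Shangguan and Zhang~\cite{LSZ26} recently found the asymptotics of that problem for almost all $t\ge3$ and $r\ge 3$, by means of conflict-free hypergraph matchings. The exponents in their theorem are integers. In our setting a plain random construction with deletions gives only about $n^{2r/3}=n^{2m+4/3}$ edges, and our construction is algebraic.

\subsection{Previous Work}

Our upper bound is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}, applied to the two parts of a split edge as in~\cite{FF86}. What is new is the matching construction.

Frankl and F\"uredi defined their hypergraphs by symmetric polynomial equations over a finite field. We use an additive form of their scheme: label the vertices by elements of an abelian group, and take the $r$-sets whose sum lies in a Sidon set. With $h=2m+1$, this requires different $h$-sets to have different sums. The usual labelling $x\mapsto(x,x^2,\dots,x^h)$ achieves that in a group of order $n^h$, and loses a factor $\sqrt{h!}$ in the number of edges. To lose nothing, we need almost all $h$-sets to have different sums in a group of order $(1+o(1))\binom nh$.

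For sums of two elements, the counting bound was recently attained in groups of bounded exponent in~\cite{DB26}, in the setting of additive bases. From that paper we borrow the idea of placing different sets in different cosets. The labelling that we need is constructed in full below.

The groups that arise have order $p^a$, with $a$ much larger than the prime $p$. To show that there are enough such orders we use the next result. Here $\Lambda$ is the von Mangoldt function, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to the nearest integer.

\begin{thm}[Matom\"aki and Shao~\cite{MS21}]\label{thm:MS}
Fix $\theta\in(2/3,1)$, an integer $J\ge1$ and a real $A\ge2$. Let $X$ be a large integer, let $H=X^\theta$, and let $g(x)=\sum_{j=1}^J\alpha_j(x-X)^j$ be a real polynomial. If
$$\Big|\sum_{X<x\le X+H}\Lambda(x)e(g(x))\Big|\ge \frac{H}{(\log X)^A},$$
then there is a positive integer $q\le(\log X)^{O(1)}$ such that $\|q\alpha_j\|\le(\log X)^{O(1)}H^{-j}$ for all $j\in[J]$. The implied constants depend only on $\theta$, $J$ and $A$.
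\end{thm}

\section{Proof}

We begin with the upper bound.

\begin{lem}\label{lem:upper}
Let $m\ge0$ and $r=3m+2$. Then $b^{(r)}(n)\le\frac{\sqrt{(2m+1)!}}{r!}\,n^{2m+3/2}+O(n^{2m+1})$.
\end{lem}
\begin{proof}
Let $\cF$ be a Sidon $r$-uniform hypergraph on $[n]$. Put $n_1=\binom n{m+1}$ and $n_2=\binom n{2m+1}$. Form a bipartite graph by joining an $(m+1)$-set $X$ to a $(2m+1)$-set $Y$ when $X\cup Y\in\cF$. Adjacent sets are disjoint. A $4$-cycle $X,Y,X',Y'$ would give
$$1_{X\cup Y}+1_{X'\cup Y'}=1_{X'\cup Y}+1_{X\cup Y'},$$
where $X\cup Y$ differs from both edges on the right. So there is no $4$-cycle.

Let $\bar d$ be the average degree of the sets $Y$. Two sets $X,X'$ have at most one common neighbour, so convexity gives $n_2\bar d(\bar d-1)\le n_1^2$, and thus $\bar d\le n_1/\sqrt{n_2}+1$. Therefore
$$\binom r{m+1}|\cF|=n_2\bar d\le n_1\sqrt{n_2}+n_2\le\frac{n^{2m+3/2}}{(m+1)!\sqrt{(2m+1)!}}+n^{2m+1}.$$
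Dividing by $\binom r{m+1}=\frac{r!}{(m+1)!(2m+1)!}$ proves the lemma.
\end{proof}

Most of the work goes into the following statement, which matches Lemma~\ref{lem:upper} for special numbers of vertices.

\begin{thm}\label{thm:special}
Fix $m\ge1$, and put $h=2m+1$ and $r=3m+2$. Let $p$ be a large prime and let $d\ge2p^{2h-1}$ be an even integer. Then there is an integer $N=(1+o(1))(h!)^{1/h}p^{d+2}$ such that
$$w^{(r)}(N)\ge(1-o(1))\frac{\sqrt{h!}}{r!}\,N^{2m+3/2}.$$
\end{thm}

In this theorem, and until the end of its proof, asymptotic notation refers to $p\to\infty$ and is uniform in $d$. We first construct the labelling. If $\psi$ maps a set $\Omega$ to an abelian group and $Y\subseteq\Omega$, we write $\psi(Y)=\sum_{y\in Y}\psi(y)$.

\begin{lem}\label{lem:label}
Fix $h\ge2$. Let $p$ be a large prime, let $d\ge2p^{2h-1}$ be an integer, and let $G=\F_p^{h(d+2)}$. There are a set $\Omega$, a map $\psi:\Omega\to G$ and a family $\cR\subseteq\binom\Omega h$ with the following properties.
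\begin{enumerate}
\item[(1)] $|\Omega|=(1+o(1))(h!)^{1/h}p^{d+2}$ and $|\cR|=(1-o(1))\binom{|\Omega|}h$.
\item[(2)] The sums $\psi(Y)$ with $Y\in\cR$ are distinct.
\item[(3)] Let $j\in[h]$, let $\lambda_1,\dots,\lambda_j\in\F_p\setminus\{0\}$ and let $g\in G$. At most $p^{3h}$ tuples $(y_1,\dots,y_j)$ of distinct points lying in a common member of $\cR$ satisfy $\lambda_1\psi(y_1)+\dots+\lambda_j\psi(y_j)=g$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z=\F_p^{2h-1}$ and
$$L=\left\lfloor\big(h!\,(p-p^{2/3})\,|Z|\big)^{1/h}\right\rfloor=(1+o(1))(h!)^{1/h}p^2.$$
We call the elements of $[L]$ \emph{colours}. Given a map $c:[L]\to Z$, say that $I\in\binom{[L]}h$ is \emph{good} if at most $p$ other $h$-sets $J$ have $c(J)=c(I)$, and all of these are disjoint from $I$.

\begin{claim}\label{cl:good}
For some $c$, a proportion $1-o(1)$ of the $h$-sets of colours are good.
\end{claim}
\begin{proof}
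Choose $c$ uniformly at random and fix $I$. For $J\ne I$, the event $c(J)=c(I)$ has probability $1/|Z|$.

These events are pairwise independent. Indeed, suppose that $1_{J'}-1_I=\lambda(1_J-1_I)$ over $\F_p$, where $J,J'\neq I$. Looking at an element of $J\setminus I$ gives $\lambda\in\{0,1\}$, and hence $J'=J$. So for $J'\ne J$ the two vectors are linearly independent, and $c(J)-c(I)$ and $c(J')-c(I)$ are independent.

The number of events that occur has mean at most $\binom Lh/|Z|\le p-p^{2/3}$ and variance at most $p$. By Chebyshev's inequality, it exceeds $p$ with probability at most $p^{-1/3}$. The probability that the event occurs for some $J\neq I$ meeting $I$ is at most $hL^{h-1}/|Z|=O(1/p)$. So $I$ is good with probability $1-o(1)$, and the claim follows by averaging.
\end{proof}

Fix such a map $c$. For each $s\in Z$, the good sets $I$ with $c(I)=s$ are pairwise disjoint, and there are at most $p+1$ of them. Assign to them distinct one-dimensional subspaces $\ell_I$ of $\F_p^2$. For a colour $i$, put $U_{i,s}=\ell_I$ if $i$ lies in a good set $I$ with $c(I)=s$, and put $U_{i,s}=\F_p^2$ if there is no such set. Define
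$$M=\bigoplus_{s\in Z}\F_p^2\qquad\text{and}\qquad W_i=\bigoplus_{s\in Z}U_{i,s}\subseteq M.$$
The dimension of $M$ is $t=2p^{2h-1}\le d$. For a good set $I$, let $R_I$ be the hyperplane $\{v\in M:v_{c(I)}\in\ell_I\}$.

\begin{claim}\label{cl:span}
If $I$ is good, then $\sum_{i\in I}W_i=R_I$.
\end{claim}
\begin{proof}
We check each $s\in Z$ separately. If $s=c(I)$, then $U_{i,s}=\ell_I$ for all $i\in I$. Now let $s\ne c(I)$, and suppose that $\sum_{i\in I}U_{i,s}\ne\F_p^2$. Then the spaces $U_{i,s}$ with $i\in I$ are all the same line. This line is $\ell_J$ for a unique good $J$ with $c(J)=s$, and $I\subseteq J$. Hence $I=J$, contrary to $s\ne c(I)$.
\end{proof}

Let $K=\F_p^{hd-t+1}$. The space $Z\times M\times K$ has dimension $h(d+2)$, and we identify it with $G$. Given linear maps $\varphi_i:\F_p^d\to W_i\times K$ for $i\in[L]$, and a good set $I$, define
$$\Phi_I:(\F_p^d)^I\to R_I\times K,\qquad (x_i)_{i\in I}\mapsto\sum_{i\in I}\varphi_i(x_i).$$
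Both spaces have dimension $hd$. Say that $I$ is \emph{very good} if it is good and $\Phi_I$ is a bijection.

\begin{claim}\label{cl:verygood}
For some choice of the maps $\varphi_i$, a proportion $1-o(1)$ of the good sets are very good.
\end{claim}
\begin{proof}
Choose the $\varphi_i$ uniformly and independently. Recall that a uniformly random matrix of any size over $\F_p$ has full rank with probability at least $\prod_{j\ge1}(1-p^{-j})\ge1-\frac1{p-1}$.

Fix a good $I$ and a colour $i_0\in I$. Since $\dim W_i\le d$ and $\dim K\ge(h-1)d$, the following hold with probability at least $1-\frac h{p-1}$:
\begin{itemize}
\item for each $i\in I\setminus\{i_0\}$, the $M$-component of $\varphi_i$ maps onto $W_i$;
\item the $K$-component of the map $(x_i)\mapsto\sum_{i\in I\setminus\{i_0\}}\varphi_i(x_i)$ is injective on $(\F_p^d)^{I\setminus\{i_0\}}$.
\end{itemize}
Condition on maps $\varphi_i$, $i\in I\setminus\{i_0\}$, with these properties, and let $E$ be the sum of their images. Then $\dim E=(h-1)d$, and Claim~\ref{cl:span} gives $E+(W_{i_0}\times K)=R_I\times K$. So $\varphi_{i_0}$ induces a uniformly random linear map from $\F_p^d$ to the $d$-dimensional space $(R_I\times K)/E$. With probability at least $1-\frac1{p-1}$ this map is onto, in which case $\Phi_I$ is a bijection. The claim follows by averaging.
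\end{proof}

Fix such maps. Let $\Omega=[L]\times\F_p^d$ and $\psi(i,x)=(c(i),\varphi_i(x))$. Let $\cR$ consist of the sets $\{(i,x_i):i\in I\}$ for which $I$ is very good and the $M$-component $v$ of $\Phi_I((x_i)_{i\in I})$ has $v_{c(I)}\ne0$.

Each very good $I$ contributes exactly $(1-1/p)p^{hd}$ members of $\cR$. By Claims~\ref{cl:good} and~\ref{cl:verygood}, we get $|\cR|=(1-o(1))\binom Lhp^{hd}$. As $|\Omega|=Lp^d$, property (1) follows.

For (2), we recover $Y\in\cR$ from $\psi(Y)=(s,v,z)\in Z\times M\times K$. Its colour set $I$ satisfies $c(I)=s$, and $\ell_I$ is the line spanned by the nonzero vector $v_s$. This determines $I$. The injectivity of $\Phi_I$ then determines $Y$.

For (3), there are at most $L^j\le p^{3h}$ choices for the colours $i_1,\dots,i_j$ of $y_1,\dots,y_j$. These colours are distinct and lie in some very good $I$. Write $y_k=(i_k,x_k)$. The equation prescribes the value of $\sum_k\varphi_{i_k}(\lambda_kx_k)$. Since $\Phi_I$ is injective and the $\lambda_k$ are nonzero, this value determines every $x_k$.
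\end{proof}

The second ingredient is the standard parabola, moved to a random position. All affine notions below are over $\F_p$.

\begin{lem}\label{lem:sidon}
Let $p$ be an odd prime, let $G$ be an $\F_p$-vector space of even dimension at least $4$, and put $\rho=|G|^{-1/2}$. There is a random set $S\subseteq G$ with the following properties.
\begin{enumerate}
\item[(1)] In every outcome, if $g_1,\dots,g_4\in S$ and $g_1+g_2=g_3+g_4$, then $\{g_1,g_2\}=\{g_3,g_4\}$.
\item[(2)] In every outcome, no three distinct points of $S$ are collinear.
\item[(3)] Each point of $G$ lies in $S$ with probability $\rho$. For $j\le4$, any $j$ affinely independent points all lie in $S$ with probability at most $2\rho^j$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $G$ with $\F_Q^2$, where $Q=|G|^{1/2}$, and let $S_0=\{(x,x^2):x\in\F_Q\}$. As $p$ is odd, $x+y$ and $x^2+y^2$ determine $\{x,y\}$, so $S_0$ satisfies (1). Every $\F_p$-line lies in an $\F_Q$-line, which meets $S_0$ at most twice, so $S_0$ satisfies (2).

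Let $S$ be the preimage of $S_0$ under a uniformly random affine bijection of $G$. Then $S$ also satisfies (1) and (2). The bijection sends a given affinely independent $j$-tuple to a uniformly random one. For $j\le4$, the number of such tuples is $|G|\prod_{i=0}^{j-2}(|G|-p^i)\ge|G|^j/2$. Since $|S_0|=\rho|G|$, this gives (3).
\end{proof}

The Sidon property of $S$ will exclude the solutions of $A\cup B=C\cup D$ with $A\cap B=\emptyset$, once we discard edges with very large intersections. We show that the remaining solutions are few enough to delete.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Take $G,\Omega,\psi,\cR$ from Lemma~\ref{lem:label} and put $N=|\Omega|$. As $d$ is even, Lemma~\ref{lem:sidon} applies to $G$; let $S$ and $\rho$ be as in that lemma. Then
$$\rho=(1+o(1))\sqrt{h!}\,N^{-m-1/2}\qquad\text{and}\qquad p=N^{o(1)}.$$

Call an $r$-subset of $\Omega$ \emph{admissible} if all of its $h$-subsets belong to $\cR$. By Lemma~\ref{lem:label}(1), a proportion $1-o(1)$ of the $r$-sets are admissible. Let $\cF_0$ be the family of admissible sets $A$ with $\psi(A)\in S$. Then
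\begin{equation}\label{eq:size}
\mathbb{E}|\cF_0|=(1-o(1))\frac{N^r\rho}{r!}=(1+o(1))\frac{\sqrt{h!}}{r!}\,N^{2m+3/2}.
\end{equation}

For distinct admissible sets $A$ and $C$, we have
\begin{equation}\label{eq:differ}
|A\cap C|\ge m+1\quad\Longrightarrow\quad\psi(A)\ne\psi(C).
\end{equation}
Indeed, removing $m+1$ common points from $A$ and $C$ leaves two distinct members of $\cR$, whose sums differ by Lemma~\ref{lem:label}(2).

Call two distinct admissible sets a \emph{close pair} if they share at least $2m+2$ points. There are $O(N^{r+m})$ close pairs. By \eqref{eq:differ} and Lemma~\ref{lem:sidon}(3), the expected number of close pairs in $\cF_0$ is
$$O(N^{r+m}\rho^2)=O(N^{-1/2})\cdot N^r\rho.$$

Call a quadruple $(A,B,C,D)$ of distinct admissible sets \emph{bad} if $A\cup B=C\cup D$, no two of the sets form a close pair, and all four sets lie in $\cF_0$ with positive probability. Badness does not depend on the outcome of $S$.

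Let $(A,B,C,D)$ be bad. Then $A\setminus D\subseteq C$ and $|A\setminus D|\ge r-(2m+1)=m+1$. So $\psi(A)\ne\psi(C)$ by \eqref{eq:differ}, and by symmetry
\begin{equation}\label{eq:cross}
\{\psi(A),\psi(B)\}\cap\{\psi(C),\psi(D)\}=\emptyset.
\end{equation}
Some outcome of $S$ contains all four sums, so Lemma~\ref{lem:sidon}(1) gives
\begin{equation}\label{eq:nopar}
\psi(A)+\psi(B)\ne\psi(C)+\psi(D).
\end{equation}
Now $|A\cap B|=|C\cap D|$. If this number were zero, both sides of \eqref{eq:nopar} would equal $\psi(A\cup B)$. Hence $A\cap B$ and $C\cap D$ are nonempty, and $|A\cup B|\le2r-1$.

We divide the bad quadruples into three types, and bound the expected number of each type in $\cF_0$.

\medskip
\noindent\emph{Type 1: the four sums are not distinct.}
By \eqref{eq:cross} and symmetry, we may assume that $\psi(A)=\psi(B)$. Choose $A$, then a point of $A\cap B$, and then $m$ further points of $B$. The other $h$ points of $B$ form a member of $\cR$ with a known sum, so they are determined. There are $O(1)$ choices for $C,D\subseteq A\cup B$. This gives $O(N^{r+m})$ quadruples.

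Each lies in $\cF_0$ with probability at most $2\rho^2$, because $\psi(A)\ne\psi(C)$. So the expected number is $O(N^{-1/2})\cdot N^r\rho$.

\medskip
\noindent\emph{Type 2: the four sums are distinct and affinely dependent.}
There are $\lambda_A,\lambda_B,\lambda_C,\lambda_D\in\F_p$, not all zero, such that
$$\sum_E\lambda_E=0\qquad\text{and}\qquad\sum_E\lambda_E\psi(E)=0,$$
where $E$ runs over $A,B,C,D$. By Lemma~\ref{lem:sidon}(2), any three of the sums are affinely independent, so every $\lambda_E$ is nonzero. If $\lambda_A+\lambda_C=\lambda_A+\lambda_D=0$, then $(\lambda_A,\lambda_B,\lambda_C,\lambda_D)$ is a nonzero multiple of $(1,1,-1,-1)$, contrary to \eqref{eq:nopar}. Exchanging $C$ and $D$ if necessary, we may assume that $\lambda_A+\lambda_C\ne0$.

For $x\in A\cup B$, put $\mu(x)=\sum_{E\ni x}\lambda_E$. Then
\begin{equation}\label{eq:relation}
\sum_{x\in A\cup B}\mu(x)\psi(x)=0.
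\end{equation}
Every $x\in A\setminus D$ lies in $C$. For such a point, $\mu(x)=\lambda_A+\lambda_C$ if $x\notin B$, and $\mu(x)=-\lambda_D$ if $x\in B$. In both cases $\mu(x)\ne0$.

List the points of $A\cup B$ so that the first $m+1$ of them lie in $A\setminus D$. There are $O(1)$ ways to specify the length of the list and which positions belong to which of the four sets. There are at most $p^4$ choices for the $\lambda_E$, and at most $N^{2r-1-(m+1)}=N^{r+2m}$ choices for the points after the first $m+1$. The first $m+1$ points lie in a common member of $\cR$, since $A$ is admissible. So \eqref{eq:relation} and Lemma~\ref{lem:label}(3) leave at most $p^{3h}$ choices for them.

Hence there are at most $N^{r+2m+o(1)}$ quadruples of this type. Each lies in $\cF_0$ with probability at most $2\rho^3$, so the expected number is at most $N^{-1+o(1)}\cdot N^r\rho$.

\medskip
\noindent\emph{Type 3: the four sums are affinely independent.}
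There are $O(N^{2r-1})$ such quadruples, and each lies in $\cF_0$ with probability at most $2\rho^4$. Since $N^{r-1}\rho^3=O(N^{-1/2})$, the expected number is $O(N^{-1/2})\cdot N^r\rho$.

\medskip
Delete from $\cF_0$ one member of each close pair and of each bad quadruple that it contains. The remaining hypergraph is weakly union-free, since four distinct edges in it with $A\cup B=C\cup D$ would form a bad quadruple. The expected number of deleted edges is $o(N^r\rho)$. By \eqref{eq:size}, some outcome has the required number of edges.
\end{proof}

It remains to show that every large $n$ is close to one of the values $N$ in Theorem~\ref{thm:special}.

\begin{lem}\label{lem:orders}
Fix an integer $k\ge2$. For every sufficiently large real $T$, there are a prime $p$ and an even integer $a$ such that, as $T\to\infty$,
$$p=(1+o(1))T^{1/k}\qquad\text{and}\qquad a\log p=T+o(1).$$
\end{lem}
\begin{proof}
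Put $X=\lfloor T^{1/k}\rfloor$, $H=X^{3/4}$ and $f(x)=T/(2\log x)$. It is enough to find a prime $p\in(X,X+H]$ for which the fractional part $\{f(p)\}$ is at most $(\log X)^{-2}$. We can then take $a=2\lfloor f(p)\rfloor$.

For each fixed $j\ge1$, uniformly for $x\in[X,X+H]$, we have
$$f^{(j)}(x)=(1+o(1))\frac{(-1)^j(j-1)!\,T}{2X^j(\log X)^2}.$$
Let $\nu$ be an integer with $1\le\nu\le(\log X)^3$, and let $J=4k+4$. By Taylor's theorem, on this interval
$$\nu f(x)=\nu f(X)+\sum_{j=1}^J\alpha_j(x-X)^j+O(1/X),\qquad\text{where }\alpha_j=\frac{\nu f^{(j)}(X)}{j!}.$$
As $T=(1+o(1))X^k$, we have $|\alpha_{k+1}|=X^{-1+o(1)}$. Thus $\|q\alpha_{k+1}\|=X^{-1+o(1)}$ for every positive integer $q\le(\log X)^{O(1)}$, whereas $H^{-(k+1)}\le X^{-2}$. The conclusion of Theorem~\ref{thm:MS} therefore fails. Taking $A=4$ in that theorem, we obtain
$$\sum_{X<x\le X+H}\Lambda(x)e(\nu f(x))=O\big(H(\log X)^{-4}\big).$$

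By the prime number theorem in short intervals~\cite{I37}, $\sum_{X<x\le X+H}\Lambda(x)=(1+o(1))H$. Apply the Erd\H{o}s--Tur\'an inequality, with frequencies up to $(\log X)^3$, to the points $f(x)$ modulo $1$ with weights proportional to $\Lambda(x)$. It shows that their discrepancy is $O((\log X)^{-3})$. Hence the sum of $\Lambda(x)$ over the integers $x\in(X,X+H]$ with $\{f(x)\}\le(\log X)^{-2}$ is $(1+o(1))H(\log X)^{-2}$. Proper prime powers contribute only $O(X^{1/2}\log X)$ to this sum, so one of these integers is prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $w^{(r)}(n)\le b^{(r)}(n)$, Lemma~\ref{lem:upper} leaves only the lower bound on $w^{(r)}(n)$ to prove. For $m=0$ it is the result of~\cite{B66,ERS66}, so let $m\ge1$ and $h=2m+1$.

Fix $\varepsilon>0$ and let $n\to\infty$. Apply Lemma~\ref{lem:orders} with $k=4h$ and
$$T=\log\big(n/(h!)^{1/h}\big)-\varepsilon,$$
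and put $d=a-2$. Then $p\to\infty$, the integer $d$ is even, and $d=(1+o(1))p^{4h}/\log p\ge2p^{2h-1}$. So Theorem~\ref{thm:special} applies, with
$$N=(1+o(1))(h!)^{1/h}p^a=(1+o(1))e^{-\varepsilon}n.$$
In particular $N\le n$ for large $n$. Adding isolated vertices, we conclude that
$$\liminf_{n\to\infty}\frac{w^{(r)}(n)}{n^{2m+3/2}}\ge e^{-(2m+3/2)\varepsilon}\,\frac{\sqrt{h!}}{r!}.$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:MS} is used only to reach every $n$. Lemma~\ref{lem:upper} and Theorem~\ref{thm:special}, whose proofs are elementary, already give Theorem~\ref{thm:main} with $\limsup$ in place of $\lim$.

The statement about $b^{(r)}(n)$ has an arithmetic form. Take $n$ distinct primes, and consider the products of $r$ distinct primes among them. By unique factorization, $b^{(r)}(n)$ is the size of the largest multiplicative Sidon set of such products. Theorem~\ref{thm:main} gives this size asymptotically for every $r\equiv2\pmod3$.

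We have not determined $u^{(3m+2)}(n)$ asymptotically. A union-free hypergraph must also avoid three distinct edges with $A\cup B=A\cup C$, and our construction does not exclude these. For $m=0$ such a configuration is a triangle, and the question becomes that of the densest graphs of girth five. Nor do we treat $r\equiv0,1\pmod3$. For these uniformities, at the density given by Theorem~\ref{thm:FF}, the expected number of close pairs in the analogous construction has the same order as the number of edges, so they can no longer be deleted at negligible cost.

\begin{thebibliography}{99}

\bibitem{DB26}
\emph{Asymptotically optimal difference bases in finite abelian groups}, preprint, arXiv:2612.50646.

\bibitem{B66}
W.~G. Brown, On graphs that do not contain a Thomsen graph, \emph{Canad. Math. Bull.} 9 (1966), 281--285.

\bibitem{E77}
P.~Erd\H{o}s, Problems and results in combinatorial analysis, in \emph{Proceedings of the Eighth Southeastern Conference on Combinatorics, Graph Theory and Computing}, Congr. Numer. XIX (1977), 3--12.

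\bibitem{ERS66}
P.~Erd\H{o}s, A.~R\'enyi and V.~T. S\'os, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{FF84}
P.~Frankl and Z.~F\"uredi, A new extremal property of Steiner triple-systems, \emph{Discrete Math.} 48 (1984), 205--212.

\bibitem{FF86}
P.~Frankl and Z.~F\"uredi, Union-free families of sets and equations over fields, \emph{J. Number Theory} 23 (1986), 210--218.

\bibitem{I37}
A.~E. Ingham, On the difference between consecutive primes, \emph{Quart. J. Math.} 8 (1937), 255--266.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{LSZ26}
M.~Liu, C.~Shangguan and C.~Zhang, Sharp asymptotic bounds for uniform union-free hypergraphs, preprint, arXiv:2605.11949.

\bibitem{MS21}
K.~Matom\"aki and X.~Shao, Discorrelation between primes in short intervals and polynomial phases, \emph{Int. Math. Res. Not.} 2021, no.~16, 12330--12355.

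\end{thebibliography}

\end{document}
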